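\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\lmax}{\ell_{\max}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of the Mixing Time Bound\\ for the Overlapping Cycles Shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The overlapping cycles shuffle mixes $n$ cards by repeatedly sending either the $m$th card or the bottom card to the top, as decided by a fair coin. For $m/n$ bounded away from $0$ and $1$, Blumberg, Morris and Oberschelp proved that the deck mixes in $O(\lmax^2\log^3 n)$ steps, where $\lmax$ measures how well $m/n$ is approximated by rationals. We give a short proof, which also improves the bound to $O(\lmax^2\log n)$. In particular the mixing time is $O(n^2\log n)$ throughout this range, and $O(n^{3/2}\log n)$ when $m=\lfloor\alpha n\rfloor$ and $\alpha$ is the inverse golden ratio.
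\end{abstract}

\section{Introduction}

Fix integers $n$ and $m$ with $2\le m\le n-1$. A step of the overlapping cycles shuffle, which is due to Jonasson \cite{jonasson}, uses one fair coin. Heads sends the card in position $m$ to the top of a deck of $n$ cards, and Tails sends the bottom card there. For $m=n-1$ the mixing time has order $n^3\log n$, by results of Hildebrand \cite{hildebrand} and Wilson \cite{wilson}. Our subject is the range in which $m/n$ stays away from $0$ and $1$.

Angel, Peres and Wilson \cite{apw} found the relaxation time of one card. When $m$ is the nearest integer to $\alpha n$, it has order $n^2$ for rational $\alpha$ and order $n^{3/2}$ for badly approximable $\alpha$. They asked whether the whole deck mixes within a factor $O(\log n)$ of this time. Blumberg, Morris and Oberschelp \cite{bmo} came within a factor $O(\log^3 n)$. Their proof rests on an entropy theorem of Senda \cite{senda}, which extends one of Morris \cite{morrisentropy}. To apply it they bound the joint law of three cards from below at every time scale from $n$ up to the relaxation time, using a coupling with four phases.

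In the proof given here, three cards are never followed jointly for more than $4n$ steps, and the estimate on them reduces to one binomial probability. There is no coupling, no entropy and no decomposition into scales. The proof loses only one logarithm, so it also answers the question of Angel, Peres and Wilson in our range.

The shuffle is a random walk on $S_n$. Name each card by its starting position, and let $\pi_t(x)$ be the position of card $x$ at time $t$. Then $\pi_{t+1}$ is $\zeta_m\pi_t$ on Heads and $\zeta_n\pi_t$ on Tails, where $\zeta_j$ is the cycle $(1,2,\dots,j)$. Let $\mu_t$ be the law of $\pi_t$, let $\xi$ be the uniform law on $A_n$, and put
\[
d(t)=\|\mu_t-\mu_t*\xi\|_{\rm TV},\qquad \tmix=\min\{t: d(t)\le 1/4\}.
\]
The function $d$ is nonincreasing. If $m$ and $n$ have opposite parities, then $\mu_t*\xi$ is uniform on $S_n$ for $t\ge1$. Otherwise the sign of $\pi_t$ is deterministic, and $\mu_t*\xi$ is uniform on the permutations of that sign. So $\tmix$ is the mixing time in the sense of \cite{bmo}.

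Several ideas below are borrowed. The three-card collision, and the device of keeping two cards adjacent by prescribing a few coins, are from \cite{bmo}. Following the conditional law of one card given some others goes back to Morris \cite{morristhorp}, and we use it as in Morris, Rogaway and Stegers \cite{mrs} and Hoang, Morris and Rogaway \cite{hmr}. The overall plan is that of OpenAI's paper on the Thorp shuffle \cite{openai}: first mix a randomly chosen fixed fraction of the cards, then pass to the whole deck by Fourier analysis. The second step is theirs, and we reprove it in the appendix. What is new is the contraction estimate of Proposition \ref{contraction}, together with the two lemmas behind it. For the torus shuffle, Shang \cite{shang} recently reduced a similar factor $\log^3 n$ to $\log n$ by a different method.

\section{Main Theorem}

Let $N=2n-m+1$, and as in \cite{bmo} define
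\[
\lmax=\max_{1\le v<N}\ \min\bigl\{|a|+|b|\sqrt n\ :\ a,b\in\Z,\ v\equiv a+bm \pmod N\bigr\}.
\]

\begin{theorem}\label{main}
For each $\epsilon\in(0,\frac12)$ there is a constant $\mathcal A$ such that, whenever $\epsilon<m/n<1-\epsilon$,
\[
\tmix\le \mathcal A\,\lmax^2\log n .
\]
\end{theorem}

The main theorem of \cite{bmo} is this statement with $\log^3 n$ in place of $\log n$. Apart from textbook facts, the only result that our proof quotes is a bound on the degrees of the characters of $S_n$ (Theorem \ref{degrees}).

Here is the idea. Watch some of the cards, and consider the conditional law of one further card. When three unwatched cards occupy positions $m-1,m,n$, the watched cards cannot tell the flips Tails, Heads from the flips Heads, Tails. This smooths the conditional law (Section \ref{collisions}). We exhibit many such meetings within $4n$ steps (Section \ref{three}). They give a Poincar\'e inequality on $\Z/m\Z$, which is the only place where the arithmetic of $m$ and $n$ enters. It follows that three quarters of the cards mix in $O(\lmax^2\log n)$ steps, and twelve times as many steps mix the whole deck (Section \ref{decay}).

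The letters $c$ and $C$ denote positive constants that depend only on $\epsilon$ and may change from line to line. The same goes for constants in $O(\cdot)$. Until the proof of Theorem \ref{main} we assume that $n$ is large in terms of $\epsilon$. We will use the bounds
\[
\sqrt n\le\lmax\le N\le 2n .
\]
The upper bound comes from taking $b=0$. If the lower bound failed, only $b=0$ would be available, and at most $2\sqrt n+1$ residues could be represented.

\section{Movement of One Card: Notation}

Let $\omega_s$ be the coin used between times $s$ and $s+1$, for $s\ge0$. A card in a position less than $m$ moves down one place whatever the coin shows. A card in position $m$ moves to $1$ on Heads and to $m+1$ on Tails. A card in a position greater than $m$ stays still on Heads and advances one place on Tails, with position $n$ followed by position $1$. Set
\[
k=n-m,\qquad R=\lceil\sqrt n\,\rceil .
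\]

There are two ways for a card to travel. It may circle through the top $m$ positions. For $t\in\Z$ define
\[
x_t\in\{1,\dots,m\},\qquad x_t\equiv -t\pmod m .
\]
If every coin is Heads, then $x_t$ is the card in position $m$ at time $t$.

Alternatively, it may pass through the bottom $k$ positions, which takes about $2k$ steps. Let $\tau_y$ be the first time that card $y$ is in position $m$. If $y\le m$ then $\tau_y=m-y$. If $y>m$ then $\tau_y$ is $m-1$ plus the number of flips needed to see $n-y+1$ Tails, so $\E\tau_y=m-1+2(n-y+1)$. Thus the numbers $\E\tau_y$ are distinct integers in $[0,2n-m)$.

Since $m\ge12R$, we may fix $L\in\{2k,\,2k+6R\}$ with $\dist(L,m\Z)\ge3R$. Put
\[
t_y=\E\tau_y+L .
\]
If card $y$ enters the bottom of the deck at its first opportunity, it will reach position $n$ at around time $t_y$. The optional shift by $6R$ is there only to make the second half of the next lemma true.

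\begin{lemma}\label{range}
If $y$ is a card and $t$ is an integer with $|t-t_y|\le2R$, then $0\le t\le4n-2$ and $y\notin\{x_t-1,x_t\}$.
\end{lemma}

\begin{proof}
We have $2k-2R\le t\le4n-3m+8R$, which gives the first claim. The second is clear if $y>m$. If $y\le m$, then $y-x_t\equiv L+(t-t_y)\pmod m$, and the right side is at distance at least $R\ge2$ from $m\Z$.
\end{proof}

\section{Variance and Collisions}\label{collisions}

Call $4n$ steps a \emph{round}, and let $\sigma=\pi_{4n}$. Fix a set $U$ of cards, to be thought of as the unwatched ones, and a real function $h$ on $\{1,\dots,n\}$ that vanishes off $U$. With $\|h\|^2=\sum_x h(x)^2$, define
\begin{equation}\label{update}
h'=\E\bigl[\,h\circ\sigma^{-1}\ \big|\ \sigma|_{U^c}\bigr],\qquad \Delta=\|h\|^2-\E\|h'\|^2 .
\end{equation}
In words, each card carries its value of $h$ through one round, and we then average over everything except the final positions of the watched cards. Conditional expectation is an orthogonal projection, so
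\begin{equation}\label{pythagoras}
\Delta=\E\|h\circ\sigma^{-1}-h'\|^2 .
\end{equation}

Let $X_t$ and $Y_t$ be the cards in positions $m$ and $n$ at time $t$. Let $G_t$ be the event that the cards in positions $m-1,m,n$ at time $t$ all belong to $U$. The next lemma says that every such collision contributes to $\Delta$.

\begin{lemma}\label{switch}
We have
\[
\sum_{t=0}^{4n-2}\E\bigl[\one_{G_t}\,(h(X_t)-h(Y_t))^2\bigr]\le C\Delta .
\]
\end{lemma}

\begin{proof}
Two steps with one Heads and one Tails have the same effect in either order, except on three positions:
\begin{equation}\label{table}
\begin{array}{l|ccc}
\text{starting position} & m-1 & m & n\\ \hline
\text{after Tails, Heads} & 1 & m+1 & 2\\
\text{after Heads, Tails} & m+1 & 2 & 1
\end{array}
\end{equation}
For a sequence $\omega$ of $4n$ coins and a card $z$, put $Q(\omega,z)=\bigl(h(z)-h'_\omega(\sigma_\omega(z))\bigr)^2$. Then \eqref{pythagoras} reads $\Delta=\E\sum_zQ(\omega,z)$. Let $Z_t(\omega)$ be the top card at time $t$.

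Suppose that $\omega\in G_t$ and that $\omega_t,\omega_{t+1}$ are Tails, Heads. Let $\tilde\omega$ be $\omega$ with these two coins exchanged. By \eqref{table}, $\sigma_\omega$ and $\sigma_{\tilde\omega}$ agree off $U$, and so $h'_\omega=h'_{\tilde\omega}$. Also by \eqref{table}, $\sigma_\omega(Y_t)=\sigma_{\tilde\omega}(X_t)$. Hence $Q(\omega,Y_t)$ and $Q(\tilde\omega,X_t)$ compare $h(Y_t)$ and $h(X_t)$ with the same number. Since $Y_t=Z_{t+1}(\omega)$ and $X_t=Z_{t+1}(\tilde\omega)$, we get
\[
(h(X_t)-h(Y_t))^2\le 2Q(\omega,Z_{t+1}(\omega))+2Q(\tilde\omega,Z_{t+1}(\tilde\omega)).
\]
Sum over all such $\omega$. The sequences $\omega$ and $\tilde\omega$ that occur are all distinct, and $G_t,X_t,Y_t$ depend only on the coins before $\omega_t$. Therefore
\[
\tfrac14\,\E\bigl[\one_{G_t}(h(X_t)-h(Y_t))^2\bigr]\le2\,\E\, Q(\omega,Z_{t+1}(\omega)).
\]
Now sum over $t$. A card needs at least $m$ steps to return to the top, so it is on top at most $4n/m+1\le C$ times in a round.
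\end{proof}

\section{Movement of Three Cards}\label{three}

To produce collisions, we keep two adjacent cards circling in the top of the deck while a third card passes through the bottom. The first requirement fixes only a bounded number of coins, so it hardly disturbs the third card.

\begin{lemma}\label{meet}
Let $y$ be a card, and let $t$ be an integer with $|t-t_y|\le2R$ and $x_t\ge2$. With probability at least $c/R$, positions $m-1,m,n$ hold the cards $x_t-1,\,x_t,\,y$ respectively at time $t$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $s\in[0,t)$ that are congruent to $t$ or $t+1$ modulo $m$. Since $t\le4n$ we have $|S|\le C$. So with probability at least $c$, the coin $\omega_s$ is Heads for every $s\in S$. Condition on this event. The other coins remain fair and independent.

Up to time $t$, the cards $x_t-1$ and $x_t$ now move as if every coin were Heads. They are therefore in positions $m-1$ and $m$ at time $t$, and one of them is in position $m$ at each time in $S$.

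We claim that $\tau_y$ is within $3R$ of its unconditioned mean $t_y-L$ with probability at least $1/2$. For $y\le m$ it is deterministic. For $y>m$, the number of fair flips needed to see $n-y+1$ Tails has variance at most $2n$. By Chebyshev's inequality it is within $2R$ of its mean with probability at least $1/2$. The prescribed Heads add a delay of at most $|S|\le R$, and the claim follows.

Condition further on such a value of $\tau_y$ and on the coins before it. Then $t-\tau_y=2k+O(R)$, and in particular $\tau_y<t$. Also $\tau_y\notin S$, because $y\notin\{x_t-1,x_t\}$ by Lemma \ref{range}. So with probability $1/2$ the coin $\omega_{\tau_y}$ is Tails, and $y$ moves to position $m+1$. Card $y$ is then in position $n$ at time $t$ provided that exactly $k-1$ of the coins $\omega_s$ with $\tau_y<s<t$ are Tails. The number of these coins with $s\notin S$ is $2k+O(R)$. Since $\epsilon n\le k\le n$, the de Moivre--Laplace theorem shows that this last event has probability at least $c/R$.
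\end{proof}

\section{Variance Decay}\label{decay}

We first show that one round contracts $h$, provided that $U$ contains enough adjacent pairs.

\begin{definition}
Given $U$, an integer $t$ is \emph{open} if $x_t\ge2$ and both $x_t-1$ and $x_t$ lie in $U$. The set $U$ is \emph{dense} if among any $R$ consecutive integers at least $R/100$ are open.
\end{definition}

Being open depends only on $t$ modulo $m$, and a superset of a dense set is dense.

\begin{proposition}\label{contraction}
Suppose that $U$ is dense, that $h$ vanishes off $U$, and that $\sum_xh(x)=0$. Then
\[
\E\|h'\|^2\le\Bigl(1-\frac{cn}{\lmax^2}\Bigr)\|h\|^2 .
\]
\end{proposition}

\begin{proof}
Let
\[
\cE=\frac1R\sum_{y\in U}\ \sum_{\substack{t\text{ open}\\ |t-t_y|\le2R}}(h(y)-h(x_t))^2 .
\]
For a fixed open $t$, the events in Lemma \ref{meet} for different $y\in U$ are disjoint subsets of $G_t$. So Lemmas \ref{range}, \ref{switch} and \ref{meet} give $\cE\le C\Delta$. It remains to prove the Poincar\'e inequality $\|h\|^2\le C(\lmax^2/n)\,\cE$.

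Let $I_s$ be the set of open integers in $[s,s+R)$, and let $g(s)$ be the average of $h(x_t)$ over $t\in I_s$. The function $g$ has period $m$. Since $|I_s|\ge R/100$, Jensen's inequality gives
\begin{equation}\label{hnearg}
\sum_{y\in U}(h(y)-g(t_y))^2\le100\,\cE .
\end{equation}
For $v\in\Z$ put
\[
\Phi(v)=\Bigl(\sum_{s=0}^{m-1}(g(s+v)-g(s))^2\Bigr)^{1/2}.
\]
Then $\Phi$ is even and subadditive, and it has period $m$. For $0\le j\le R$, Jensen's inequality gives
\begin{align*}
\Phi(L+j)^2&\le\frac{C}{R^2}\sum_{s=0}^{m-1}\ \sum_{r\in I_s}\ \sum_{t\in I_{s+L+j}}(h(x_r)-h(x_t))^2\\
&\le\frac CR\sum_{\substack{r\text{ open}\\0\le r<m}}\ \sum_{\substack{t\text{ open}\\|t-r-L|\le2R}}(h(x_r)-h(x_t))^2\ \le\ C\cE .
\end{align*}
For the second inequality, translate $(r,t)$ by a multiple of $m$ so that $0\le r<m$. Each resulting pair arises at most $R$ times, once for each value of $r-s$. For the third, note that $y=x_r=m-r$ lies in $U$ and has $t_y=r+L$.

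It follows that $\Phi(j)\le\Phi(L+j)+\Phi(L)\le C\sqrt\cE$ for $0\le j\le R$. Since $N=m+2k+1=m+L+O(R)$, subadditivity now gives
\[
\Phi(a)\le C\Bigl(1+\frac{|a|}{R}\Bigr)\sqrt\cE\quad\text{for all }a\in\Z,\qquad\text{and}\qquad\Phi(N)\le C\sqrt\cE .
\]
By the definition of $\lmax$, any integer $v\in[0,m)$ can be written as $v=a+bm+qN$ with $|a|+|b|\sqrt n\le\lmax$. Here $|q|\le2+|b|$, because $v$, $|a|$ and $m$ are at most $N$. Hence
\[
\Phi(v)\le\Phi(a)+|q|\,\Phi(N)\le C\,\frac{\lmax}{\sqrt n}\sqrt\cE .
\]
Writing $\bar g$ for the mean of $g$ over a period, we obtain
\begin{equation}\label{gflat}
\sum_{s=0}^{m-1}(g(s)-\bar g)^2=\frac1{2m}\sum_{v=0}^{m-1}\Phi(v)^2\le C\,\frac{\lmax^2}{n}\,\cE .
\end{equation}
The numbers $t_y$ are distinct and lie in an interval of length $2n$, so they hit each residue modulo $m$ at most $C$ times. As $h$ has mean zero on $U$, \eqref{hnearg} and \eqref{gflat} give
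\[
\|h\|^2\le\sum_{y\in U}(h(y)-\bar g)^2\le2\sum_{y\in U}(h(y)-g(t_y))^2+2\sum_{y\in U}(g(t_y)-\bar g)^2\le C\,\frac{\lmax^2}{n}\,\cE .\qedhere
\]
\end{proof}

Iterating this estimate mixes three quarters of the deck. For a law $\mu$ on $S_n$ and a set $B$ of cards, let $\eta(\mu,B)$ be the total variation distance between the law of $\pi|_{B^c}$, where $\pi$ has law $\mu$, and the uniform law on injections from $B^c$ to $\{1,\dots,n\}$.

\begin{proposition}\label{partial}
Let $B$ contain each card independently with probability $1/4$. There is a deterministic time $T\le C\lmax^2\log n$ such that $\E\,\eta(\mu_T,B)\le1/n$.
\end{proposition}

\begin{proof}
Let $T=4nJ$, where $J=\lceil K\lmax^2\log n/n\rceil$ and $K$ is a constant to be chosen. First fix $B$, and list the cards outside it as $z_1,\dots,z_q$.

Fix $i$, and watch the cards $z_1,\dots,z_{i-1}$. Let $\cF_j$ be generated by their positions at the ends of the first $j$ rounds. Let $U_j$ be the set of positions that they do not occupy at time $4nj$, so that $U_j\supseteq\pi_{4nj}(B)$. Put
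\[
h_0=\one_{\{z_i\}}-\frac{\one_{U_0}}{|U_0|},\qquad h_j=\E\bigl[h_0\circ\pi_{4nj}^{-1}\ \big|\ \cF_j\bigr].
\]
Thus $h_j$ is the conditional law of the position of $z_i$ minus the uniform law on $U_j$. It vanishes off $U_j$, sums to zero, and has norm at most $1$.

The permutation $\sigma$ performed in round $j+1$ is independent of the past, and $\cF_{j+1}$ is generated by $\cF_j$ and $\sigma|_{U_j^c}$. By the tower property, $h_{j+1}=\E[h_j\circ\sigma^{-1}\mid\cF_{j+1}]$. So, given $\cF_j$, the function $h_{j+1}$ arises from $U_j$ and $h_j$ by the rule \eqref{update}. Let $p_j(B)$ be the probability that $\pi_{4nj}(B)$ is not dense. Proposition \ref{contraction} gives
\[
\E\|h_{j+1}\|^2\le\Bigl(1-\frac{cn}{\lmax^2}\Bigr)\E\|h_j\|^2+p_j(B).
\]
Choosing $K=6/c$, we get
\[
\E\|h_J\|^2\le\delta(B):=n^{-6}+\sum_{j<J}p_j(B).
\]

Let $\lambda_i$ be the law of the injection that places $z_1,\dots,z_i$ according to $\pi_T$, and places $z_{i+1},\dots,z_q$ uniformly in the remaining positions. Then $\|\lambda_i-\lambda_{i-1}\|_{\rm TV}$ is the expected distance from uniform on $U_J$ of the law of $\pi_T(z_i)$ given $\pi_T(z_1),\dots,\pi_T(z_{i-1})$. By convexity, conditioning on all of $\cF_J$ can only increase this quantity. So it is at most $\E\|h_J\|_1\le\sqrt{n\,\delta(B)}$. Summing over $i$ gives
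\begin{equation}\label{etabound}
\eta(\mu_T,B)=\|\lambda_q-\lambda_0\|_{\rm TV}\le n^{3/2}\sqrt{\delta(B)} .
\end{equation}

Now let $B$ be random and independent of the shuffle. Then $\pi_t(B)$ has the same law as $B$, so $\E\,p_j(B)$ is the probability that $B$ is not dense. Among $R$ consecutive integers we can find at least $R/3$ values of $t$ with $x_t\ge2$ whose pairs $\{x_t-1,x_t\}$ are disjoint. These values are open for $B$ independently, each with probability $1/16$. Hoeffding's inequality and a union bound over $m$ intervals give $\E\,p_j(B)\le me^{-cR}$. Since $J\le Cn\log n$, it follows that $\E\,\delta(B)\le n^{-5}$. Take expectations in \eqref{etabound} and apply Jensen's inequality.
\end{proof}

We can now finish, with the help of Theorem \ref{lift} from the appendix.

\begin{proof}[Proof of Theorem \ref{main}]
Assign each card independently and uniformly to one of four blocks $B_1,\dots,B_4$. Each block is distributed as in Proposition \ref{partial}, so some assignment has $\sum_i\eta(\mu_T,B_i)\le4/n$. Theorem \ref{lift} then gives $d(12T)\le96/n+o(1)$. Hence $\tmix\le12T\le C\lmax^2\log n$ once $n$ is large in terms of $\epsilon$.

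Finitely many pairs $(n,m)$ remain, and they can be absorbed into $\mathcal A$ if $d(t)\to0$ for each of them. Let $\rho$ be an irreducible unitary representation of $S_n$, and suppose that $\frac12(\rho(\zeta_m)+\rho(\zeta_n))$ has an eigenvector $v$ with eigenvalue of modulus $1$. By strict convexity of the norm, $v$ is an eigenvector of both $\rho(\zeta_m)$ and $\rho(\zeta_n)$. So $v$ is fixed by the commutator $(\zeta_m\zeta_n)^{-1}\zeta_n\zeta_m$, which is the $3$-cycle $(m-1,m,n)$ by \eqref{table}. It is also fixed by the conjugates of this $3$-cycle by powers of $\zeta_n$. Their supports form a connected hypergraph on $\{1,\dots,n\}$, so they generate $A_n$. Thus $\rho$ is the trivial or the sign representation. At every other $\rho$ the Fourier transform of $\mu_t$ tends to zero, and so $d(t)\to0$.
\end{proof}

We close by comparing the bound with the relaxation time of one card. By \cite[Theorem 4]{apw}, the spectral gap of one card is $(1+o(1))\gamma$ as $n\to\infty$, uniformly in $m$, where
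\begin{equation}\label{gap}
\gamma=\frac{\pi^2}{2n^2}\ \min_{j\in\Z\setminus\{0\}}\Bigl(\frac{j^2(n-m)}{n}+4n\dist\Bigl(\frac{jm}{2n},\Z\Bigr)^2\Bigr).
\end{equation}

\begin{corollary}
If $\epsilon<m/n<1-\epsilon$ and $n$ is large, then $\tmix\le C\gamma^{-1}\log n$. If $m=\lfloor\alpha n\rfloor$ for a fixed badly approximable $\alpha\in(0,1)$, such as $\frac{\sqrt5-1}2$, then $\tmix=O(n^{3/2}\log n)$, with a constant depending on $\alpha$.
\end{corollary}

\begin{proof}
The lattice $\{(a,b\sqrt n): a,b\in\Z,\ a+bm\equiv0\pmod N\}$ has determinant $N\sqrt n$. Let $s_1\le s_2$ be its successive minima in the $\ell^1$ norm. Minkowski's second theorem gives $s_1s_2\le4n^{3/2}$, and so $s_1\le2n^{3/4}$. Every point $(v,0)$ is within $s_2$ of the lattice, so $\lmax\le s_2\le4n^{3/2}/s_1$.

Take a lattice vector $(a,b\sqrt n)$ of norm $s_1$, and write $a+bm=qN$. Since $|a|<N$ and $m<N$, we have $|q|\le|b|$. Put $j=b+q$, so that $jm=2nq+q-a$. If $j$ were $0$, then $a=(2n+1)q$ would force $q=a=b=0$. So $j\ne0$, while $|j|\le2s_1/\sqrt n$ and $\dist(jm/2n,\Z)\le s_1/2n$. By \eqref{gap}, $\gamma\le Cs_1^2/n^3\le C/\lmax^2$. The first claim now follows from Theorem \ref{main}.

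For the second claim, let constants depend on $\alpha$. We have $\dist(jm/2n,\Z)\ge c/|j|-|j|/2n$ for $j\neq0$. So the second term inside the minimum in \eqref{gap} is at least $c\sqrt n$ when $|j|\le n^{1/4}$, and the first term is at least $c\sqrt n$ otherwise. Hence $\gamma\ge cn^{-3/2}$.
\end{proof}

\appendix

\section{Appendix}

The two results here hold for reasons unrelated to our shuffle. Write $d_\rho$ for the dimension of a representation $\rho$.

\begin{theorem}[{Liebeck and Shalev \cite[Theorem 2.6]{ls}}]\label{degrees}
The sum of $1/d_\rho$ over all irreducible representations $\rho$ of $S_n$ tends to $2$ as $n\to\infty$.
\end{theorem}

In particular these sums are bounded, and the part not coming from the trivial and sign representations tends to zero. The next theorem and its proof follow \cite{openai}, where eight blocks are used. Its constants are absolute.

\begin{theorem}\label{lift}
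Let $\mu$ be a probability measure on $S_n$, let $B_1,\dots,B_4$ partition $\{1,\dots,n\}$, and put $\eta=\sum_i\eta(\mu,B_i)$. Then
\[
\|\mu^{*12}-\mu^{*12}*\xi\|_{\rm TV}\le24\eta+o(1),
\]
where the term $o(1)$ depends only on $n$.
\end{theorem}

\begin{proof}
Let $H_i$ be the group of permutations that fix every point outside $B_i$. Knowing $\pi|_{B_i^c}$ is the same as knowing the coset $\pi H_i$. Call this coset heavy if $\mu(\pi H_i)>2|H_i|/n!$. The heavy cosets of $H_i$ have total mass at most $2\eta(\mu,B_i)$. Let $\nu$ be $\mu$ set to zero on all heavy cosets of all four groups. Then
\begin{equation}\label{cap}
\|\mu-\nu\|_1\le2\eta,\qquad \nu(\pi H_i)\le2|H_i|/n!\quad\text{for all $\pi$ and $i$}.
\end{equation}

Let $\rho$ be an irreducible unitary representation of $S_n$ on a space $V$ of dimension $D$, and put $\hat\nu(\rho)=\sum_\pi\nu(\pi)\rho(\pi)$. Let $W\subseteq V$ be an $H_i$-invariant subspace, with orthogonal projection $P$. For unit vectors $v\in W$ and $u\in V$,
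\begin{equation}\label{schur}
|\langle u,\hat\nu(\rho)v\rangle|^2\le\sum_\pi\nu(\pi)\|P\rho(\pi)^{-1}u\|^2\le\frac2{n!}\sum_\pi\|P\rho(\pi)^{-1}u\|^2=\frac{2\dim W}{D}.
\end{equation}
The first step is the Cauchy--Schwarz inequality. The second follows from \eqref{cap}, because $\|P\rho(\pi)^{-1}u\|$ depends only on $\pi H_i$. The last is Schur's lemma, by which the average of $\rho(\pi)P\rho(\pi)^{-1}$ is the scalar $\dim W/D$.

Split $V$ into orthogonal irreducible representations of $H_1\times\dots\times H_4$. Each summand is a tensor product of four factors, one of which has dimension at most $D^{1/4}$. Grouping the summands by the index of such a factor gives an orthogonal decomposition $V=V_1\oplus\dots\oplus V_4$, in which every irreducible $H_i$-constituent of $V_i$ has dimension at most $D^{1/4}$. For $v\in V_i$, let $W$ be the span of $\rho(H_i)v$. This is a quotient of the regular representation of $H_i$, so it contains each irreducible representation $\beta$ of $H_i$ at most $d_\beta$ times. By Theorem \ref{degrees},
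\[
\dim W\le\sum_{\beta:\ d_\beta\le D^{1/4}}d_\beta^2\le D^{3/4}\sum_\beta d_\beta^{-1}\le CD^{3/4}.
\]
Applying \eqref{schur} on each $V_i$ gives the operator norm bound $\|\hat\nu(\rho)\|\le CD^{-1/8}$.

Convolution with $\xi$ preserves the Fourier transform at the trivial and sign representations, and kills it at all the others. As in Diaconis and Shahshahani \cite{ds}, the Cauchy--Schwarz inequality and Plancherel's formula give
\[
\|\nu^{*12}-\nu^{*12}*\xi\|_1^2\le\sum_{\rho\ne{\rm triv},\,{\rm sgn}}d_\rho^2\,\|\hat\nu(\rho)\|^{24}\le C\sum_{\rho\ne{\rm triv},\,{\rm sgn}}d_\rho^{-1},
\]
which tends to zero by Theorem \ref{degrees}. Finally, $\|\mu^{*12}-\nu^{*12}\|_1\le24\eta$ by \eqref{cap}, and convolution with $\xi$ does not increase this norm. The triangle inequality completes the proof.
\end{proof}

\end{document}
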